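\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathbf H}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}
\title{The exact codegree threshold for transversal Hamilton cycles in hypergraph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH=\{H_i\}_{i\in[n]}$ be a family of $k$-graphs on a common set of $n$ vertices. A tight Hamilton cycle is $\HH$-transversal if its edges can be taken one from each $H_i$. We prove that for $k\ge3$ and sufficiently large $n$, such a cycle exists whenever $\delta_{k-1}(H_i)\ge\lfloor(n-k+3)/2\rfloor$ for all $i$. The bound is best possible. This removes the error term from a theorem of Cheng, Han, Wang, Wang and Yang, and confirms their conjecture for large $n$.
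\end{abstract}
\maketitle

\section{Introduction}

\subsection{Dirac-type problems}
Dirac \cite{Dirac} proved that minimum degree $n/2$ forces a Hamilton cycle in a graph with $n\ge3$ vertices, and much work has gone into the analogous bounds for hypergraphs. A \emph{$k$-graph} $H$ on $V$ is a set of $k$-subsets of $V$, called edges. Its \emph{minimum codegree} $\delta_{k-1}(H)$ is the least number of edges through a $(k-1)$-subset of $V$. By a \emph{Hamilton cycle} we always mean a tight one, that is, a cyclic order of $V$ in which any $k$ consecutive vertices form an edge.

Katona and Kierstead \cite{KK} conjectured that $\delta_{k-1}(H)\ge\lfloor(n-k+3)/2\rfloor$ forces a Hamilton cycle, and showed that no smaller bound does. To recall the example, put $r=\lfloor k/2\rfloor$ and partition $V$ into $A,B,\{v\}$ with $|A|=r+\lfloor(n-k-1)/2\rfloor$. Take all $k$-sets $e$ with $v\in e$ or $|e\cap A|\ne r$. The minimum codegree is $\lfloor(n-k+1)/2\rfloor$. Along a tight path avoiding $v$, the number $|e\cap A|$ stays on one side of $r$. For large $n$ such a path cannot cover $A\cup B$, so there is no Hamilton cycle.

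R\"odl, Ruci\'nski and Szemer\'edi proved the conjecture asymptotically for all $k$ \cite{RRS1}, and exactly for $k=3$ and large $n$ \cite{RRS2}. As reported in \cite{Zhang}, Letzter, Lang, Ranganathan and Sanhueza-Matamala announced in 2026 a proof for all $k$ and large $n$. We have not seen their proof, and we do not use their result.

\subsection{A transversal setting}
A \emph{$k$-graph system} $\HH=\{H_i\}_{i\in[n]}$ consists of $n$ $k$-graphs, with repetitions allowed, on one set $V$ of $n$ vertices. We think of the indices as \emph{colors}.

\begin{definition}
A Hamilton cycle on $V$ is $\HH$-transversal if its edges can be listed as $e_1,\dots,e_n$, in some order, so that $e_i\in H_i$ for all $i$.
\end{definition}

Answering a question of Aharoni, Joos and Kim \cite{JK} extended Dirac's theorem to graph systems, and Cheng and Staden \cite{CS} proved a stability version. For hypergraphs, Cheng, Han, Wang, Wang and Yang obtained the following.

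\begin{theorem}[\cite{CHWWY}]\label{old}
Let $k\ge3$ and $\gamma>0$, and let $n$ be sufficiently large. If every member of a $k$-graph system $\HH=\{H_i\}_{i\in[n]}$ has minimum codegree at least $(1/2+\gamma)n$, then there is an $\HH$-transversal Hamilton cycle.
\end{theorem}

Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia \cite{GHMPS} derived this from a general transference theorem, and Tang, Wang, Wang and Yan \cite{TWWY} treated minimum $(k-2)$-degree. These hypergraph results are all asymptotic. It was conjectured in \cite{CHWWY} that the bound of Katona and Kierstead suffices in Theorem~\ref{old}; see also the survey \cite{SWW}. To our knowledge this was open even for $k=3$. We prove it for every $k\ge3$ and large $n$.

\begin{theorem}\label{main}
For every $k\ge3$ there is $n_0$ such that the following holds for $n\ge n_0$. If $\HH=\{H_i\}_{i\in[n]}$ is a $k$-graph system with
\[
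\delta_{k-1}(H_i)\ge\left\lfloor\frac{n-k+3}{2}\right\rfloor\qquad\text{for all }i\in[n],
\]
then there is an $\HH$-transversal Hamilton cycle.
\end{theorem}

Taking $n$ copies of the example above shows that the bound is best possible for every large $n$. The special case $H_1=\dots=H_n$ is the Katona--Kierstead conjecture for large $n$.

\section{Notation and Proof Strategy}

\subsection{Notation}
Fix $k\ge3$ and suppose that Theorem~\ref{main} fails. Then there is a sequence of systems $\HH$, with $n\to\infty$, which have no transversal Hamilton cycle and satisfy
\begin{equation}\label{deg}
\delta_{k-1}(H_c)\ge (n-k+2)/2\qquad(c\in[n]).
\end{equation}
All objects below depend on $n$, and all statements concern large $n$. Estimates written with $o$, $O$ and $\Omega$ are uniform over the vertices, colors and tuples involved. \emph{Almost all} means all but a proportion $o(1)$, and a \emph{positive proportion} means a proportion $\Omega(1)$. We pass to subsequences without comment. In particular, any bounded number of densities may be assumed to converge.

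Vertices and colors are called \emph{elements}. A \emph{colored edge} is a pair $(c,e)$ with $e\in H_c$. The \emph{faces} of a $k$-set are its $(k-1)$-subsets, and $S+x$ means $S\cup\{x\}$. A \emph{path} is a sequence $v_1\cdots v_m$ of $m\ge k$ distinct vertices, together with distinct colors $c_1,\dots,c_{m-k+1}$ such that $\{v_i,\dots,v_{i+k-1}\}\in H_{c_i}$. Its \emph{ends} are $(v_1,\dots,v_{k-1})$ and $(v_{m-k+2},\dots,v_m)$. Paths form a \emph{family} if no two share an element.

A \emph{bisection} is a partition $V=A\cup B$ with $|A|=n/2+o(n)$. The \emph{pattern} of a sequence of vertices is obtained by writing $1$ for each vertex in $A$ and $0$ for each vertex in $B$. The \emph{type} of a tuple or set is its number of vertices in $A$.

For a nonempty set $C$ of colors, let $w_C(v_1,\dots,v_k)$ be the proportion of $c\in C$ with $\{v_1,\dots,v_k\}\in H_c$. Let $\rho_C(j)$ be the average of $w_C$ over the tuples of type $j$, and write $\rho_c=\rho_{\{c\}}$. For a vertex $v$, let $\rho_C^v(j)$ be the average of $w_C(v,\cdot)$ over the $(k-1)$-tuples of type $j$. Type $j$ is \emph{missing} for $C$ if $\rho_C(j)=o(1)$, and \emph{full} for $C$ if $\rho_C(j)=1-o(1)$. When no color set is named we mean $C=[n]$. Splitting the neighbors of a $(k-1)$-set between $A$ and $B$ gives the following.

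\begin{fact}\label{adj}
We have $\rho_C(j)+\rho_C(j+1)\ge1-o(1)$ for $0\le j<k$, and $\rho_C^v(j)+\rho_C^v(j+1)\ge1-o(1)$ for all $v$ and $0\le j<k-1$. In particular, the types next to a missing type are full.
\end{fact}

Besides standard concentration inequalities, we use three known results.

\begin{proposition}[Supersaturation \cite{Erdos,ES}]\label{super}
Fix $q,m_1,\dots,m_q$. If $|X_i|\le n$ for all $i$ and $\mathcal E\subseteq X_1\times\dots\times X_q$ has $\Omega(n^q)$ members, then there are $\Omega(n^{m_1+\dots+m_q})$ choices of pairwise disjoint sets $Y_i\subseteq X_i$ with $|Y_i|=m_i$ and $Y_1\times\dots\times Y_q\subseteq\mathcal E$.
\end{proposition}

\begin{proposition}[Kahn \cite{Kahn}]\label{kahn}
For all $q$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $f$ be a fractional matching of a $q$-graph such that the edges through any two vertices have total weight at most $\delta$. Then there is a matching of size at least $(1-\varepsilon)\sum_e f(e)$.
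\end{proposition}

\begin{proposition}[Lopsided local lemma \cite{LS}, {\cite[Theorem 1.1]{HS}}]\label{lll}
Consider finitely many independent uniformly random bijections, and finitely many events, each prescribing the images of some points. Suppose that for each event, the events sharing a prescribed point or image with it (itself included) have total probability at most $1/4$. Then with positive probability no event occurs.
\end{proposition}

The last statement is the cited theorem with each event weighted by twice its probability.

\subsection{Proof strategy}
We separate an extremal case from a case that can be handled by absorption.

\begin{definition}
The system $\HH$ is extremal if one of the following holds for some bisection.
\begin{itemize}
\item[(E1)] A type $r\in[k-1]$ with $|r-k/2|\le1$ is missing.
\item[(E2)] There are disjoint sets $C_1,C_2$, each of $\Omega(n)$ colors and together containing almost all colors, such that odd types are full for $C_1$ and missing for $C_2$, while even types are full for $C_2$ and missing for $C_1$.
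\end{itemize}
\end{definition}

The example of Katona and Kierstead satisfies (E1). Condition (E2) is a parity obstruction that arises only for systems; its graph version appears in \cite{CS}.

\begin{definition}
Fix a bisection and a set $C_0$ of $\Omega(n)$ colors. Among the types in $[k-1]$ missing for $C_0$, let $r^-$ be the largest below $k/2$ and $r^+$ the smallest above $k/2$. Put $r^-=-1$, respectively $r^+=k+1$, if there is no such type. A $k$-tuple or $k$-set is central if its type lies in $(r^-,r^+)$, and a $(k-1)$-tuple is central if its type lies in $[r^-,r^+)$. We call $C_0$ a pool if the following hold.
\begin{itemize}
\item[(P1)] Either no bisection has a type in $[k-1]$ missing for $C_0$, along any subsequence; or $|C_0|=n-o(n)$, the given bisection has a missing type in $[k-1]$, and all such types $r$ satisfy $|r-k/2|>1$.
\item[(P2)] For all $c,c'\in C_0$ there are $\Omega(n)$ colors $c''\in C_0$ such that $H_{c''}$ shares $\Omega(n^k)$ central edges with each of $H_c$ and $H_{c'}$.
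\end{itemize}
\end{definition}

For a pool, at least two consecutive types in $[k-1]$ lie in $(r^-,r^+)$. Faces of central $k$-sets are central. Adding a vertex to a central $(k-1)$-tuple gives a central tuple or a tuple of the missing type $r^-$ or $r^+$.

\begin{lemma}\label{dich}
The system $\HH$ is extremal or has a pool.
\end{lemma}

\begin{proof}
Suppose first that, along a subsequence, some bisection has a missing type in $[k-1]$. If (E1) fails, then any set of $n-o(n)$ colors satisfies (P1). One of $r^-+1$ and $r^+-1$ is a full central type $j$. Almost all colors satisfy $\rho_c(j)=1-o(1)$, and these form a pool.

Now suppose that there is no such bisection. Then $[n]$ is a pool unless (P2) fails. In that case there are $c,c'$ such that almost every $H_{c''}$ shares $o(n^k)$ edges with $H_c$ or with $H_{c'}$. All these $k$-graphs have density at least $1/2$. So almost all colors can be split into sets $C_1,C_2$, where the $k$-graphs indexed by $C_i$ differ in $o(n^k)$ edges from a single $k$-graph $G_i$, the complement of $H_c$ or of $H_{c'}$. Say $|C_1|\ge|C_2|$.

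If $|C_2|=o(n)$, then $C_1$ is a pool. If $|G_1\cap G_2|=\Omega(n^k)$, then $C_1\cup C_2$ is a pool. Otherwise $G_1$ and $G_2$ are complementary up to $o(n^k)$ edges. Then $C_1$ is a pool unless some bisection has a type missing for $C_1$. Since a type full for one $C_i$ is missing for the other, repeated use of Fact~\ref{adj} then gives (E2).
\end{proof}

\begin{lemma}[\textbf{Extremal Lemma}]\label{extremal}
If $\HH$ is extremal, then it has a transversal Hamilton cycle.
\end{lemma}

This is the only place where the exact bound \eqref{deg} is needed. As in \cite{RRS2}, we look for short paths, called bridges, which cross a missing type. The few edges that \eqref{deg} guarantees there may have faces with unusual neighborhoods. The main point is that they can nevertheless be extended, with a prescribed pattern, until ordinary ends are reached (Lemma~\ref{clone}).

Given a pool $C_0$, we use the absorption method of \cite{RRS1}, divided into three lemmas as in \cite{CHWWY}. Their proofs have to work without any surplus in the degrees. The first is proved in the appendix.

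\begin{lemma}[\textbf{Connecting Lemma}]\label{connect}
Let $C_0$ be a pool. Almost all central $(k-1)$-tuples can be declared good so that the following holds. For all disjoint good tuples $\bx,\by$ and all $i\in\Z_k$, there is $\ell=O(1)$ with $\ell\equiv i\pmod k$ for which there are $\Omega(n^{2\ell+k-1})$ paths $\bx z_1\cdots z_\ell\by$ with colors in $C_0$.
\end{lemma}

The \emph{inner elements} of such a path are $z_1,\dots,z_\ell$ and its $\ell+k-1$ colors. A central $k$-set is \emph{good} if all orderings of its faces are good. Almost all central $k$-sets are good, so every $H_c$ has $\Omega(n^k)$ good edges by Fact~\ref{adj}.

\begin{lemma}[\textbf{Absorbing Lemma}]\label{absorb}
Let $C_0$ be a pool. For every constant $\mu>0$ there are a constant $\kappa>0$ and a path $P$, with good ends and at most $\mu n$ vertices, with the following property. If $X$ is disjoint from $P$ and consists of $km$ vertices and $km$ colors of $C_0$, where $m\le\kappa n$, then the elements of $P$ and $X$ form a path with the same ends as $P$.
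\end{lemma}

\begin{lemma}[\textbf{Path Cover Lemma}]\label{cover}
Let $C_0$ be a pool, and let $V'\subseteq V$ and $C'\subseteq[n]$ satisfy $|V'|=|C'|\ge(1-\frac1{50k})n$. Then $V'\cup C'$ contains a family of $o(n)$ paths with good ends that covers all but $o(n)$ of its elements.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{dich} and~\ref{extremal}, there is a pool $C_0$.

\textbf{Step 1.} Take $P$ and $\kappa$ from the Absorbing Lemma. We choose $\mu\le\frac1{100k}$ so small that $P$ uses at most half of $C_0$, meets at most half of the good edges of each $H_c$, and meets the inner elements of at most half of the paths in each application of the Connecting Lemma.

\textbf{Step 2.} Let $\nu>0$ be a sufficiently small constant. Put each element of $V\cup C_0$ outside $P$ into a set $R$ independently with probability $\nu$. By Azuma's inequality we can fix an outcome with $|R|\le3\nu n$ in which $R$ contains a positive proportion of the good edges of each $H_c$, and the inner elements of a positive proportion of the paths in each application of the Connecting Lemma. Add at most $4\nu n$ further elements of $V\cup C_0$ to $R$, so that equally many vertices and colors lie outside $P\cup R$.

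\textbf{Step 3.} Apply the Path Cover Lemma to the elements outside $P\cup R$. Only $o(n)$ colors outside $C_0$ remain unused, and we give them disjoint good edges inside $R$. Together with $P$ we now have $o(n)$ paths, which we join greedily into a cycle through $R$. We choose the length of the last connection so that the number of uncovered vertices is a multiple of $k$.

\textbf{Step 4.} A cycle has as many colors as vertices. Hence the unused elements are $km$ vertices and $km$ colors of $C_0$, with $m\le\kappa n$. Absorbing them into $P$ gives a transversal Hamilton cycle, a contradiction.
\end{proof}

\section{Transversal Absorption}
In this section paths have good ends and colors in the pool $C_0$. We adapt the reachability argument of Lo and Markstr\"om \cite{LM}, and absorb $k$ vertices at a time through a complete $k$-partite $k$-graph, as in \cite{PRRS}.

Let $X,Y$ be disjoint sets of elements of bounded size. An \emph{$(X,Y)$-switch} is a set $Z$, disjoint from $X\cup Y$, such that $Z\cup X$ and $Z\cup Y$ are the element sets of two families $\{P_i\}_{i\in[q]}$ and $\{P_i'\}_{i\in[q]}$ in which $P_i$ and $P'_i$ have the same ends. Write $X\sim Y$ if for some $m=O(1)$ there are $\Omega(n^m)$ such switches of size $m$. Two rules follow by choosing switches disjointly.
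\begin{itemize}
\item[(S1)] If $X\sim Y$ and $X'\sim Y'$, where the four sets are disjoint, then $X\cup X'\sim Y\cup Y'$.
\item[(S2)] If $q=O(1)$ and $X\sim Y_1\sim\dots\sim Y_q\sim X'$ for $\Omega(n^{m_1+\dots+m_q})$ choices of sets $Y_i$ of sizes $m_i$, then $X\sim X'$.
\end{itemize}
In (S2), the new switch is the union of the sets $Y_i$ and the $q+1$ switches along the chain.

\begin{proposition}\label{switch}
If $X$ consists of $k$ vertices and $k$ colors of $C_0$, then $X\sim\emptyset$.
\end{proposition}

\begin{proof}
A good edge of $H_c\cap H_{c''}$ is a $(c,c'')$-switch. So (P2) and (S2) give $c\sim c'$ for all distinct $c,c'\in C_0$.

Call distinct vertices $y,y'$ \emph{close} if there are $\Omega(n^{k+1})$ triples $(\bx,c,c')$ with $\bx$ good, $c,c'\in C_0$, $\bx+y\in H_c$ and $\bx+y'\in H_{c'}$. In that case Proposition~\ref{super} gives $\Omega(n^{4k-2})$ choices of good tuples $\bx,\bx'$ and disjoint $k$-sets $K,K'\subseteq C_0$ such that $\bx y\bx'$ is a path with color set $K$ and $\bx y'\bx'$ is a path with color set $K'$. These $4k-2$ elements, together with any $(K,K')$-switch disjoint from both paths, form a $(y,y')$-switch. Since $K\sim K'$ by (S1), we get $y\sim y'$.

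Now let $u\ne v$ be arbitrary vertices, and put $w=w_{C_0}$. By Fact~\ref{adj} there are $\Omega(n^{k-1})$ good tuples $\bx$ with $w(u,\bx)=\Omega(1)$, and likewise for $v$. Connecting these by Lemma~\ref{connect}, we find $q=O(1)$ and $\Omega(n^{kq-1})$ sequences $u=z_0,z_1,\dots,z_{kq}=v$ such that $(z_1,\dots,z_{k-1})$ is good and $w=\Omega(1)$ on any $k$ consecutive terms. Only $o(n^k)$ tuples of type $r^\pm$ have such a large weight, and only $o(n^{k-1})$ central $(k-1)$-tuples are not good. So in almost all of these sequences, any $k-1$ consecutive terms of $z_1,\dots,z_{kq-1}$ form a good tuple. By averaging, $\Omega(n^{q-1})$ choices of $z_k,z_{2k},\dots,z_{k(q-1)}$ can each be completed to such a sequence in $\Omega(n^{(k-1)q})$ ways. For these choices, consecutive terms of $z_0,z_k,\dots,z_{kq}$ are close. Thus $u\sim v$ by (S2).

Finally, by Proposition~\ref{super} there are $\Omega(n^{5k+1})$ choices of vertices $x_i,y_i,z_i$ $(i\in[k])$ and $2k+1$ colors of $C_0$ such that any $k$-set with one vertex from each $\{x_i,y_i,z_i\}$ is a good edge in all these colors. Let $Y$ consist of $y_1,\dots,y_k$ and $k$ of the colors. The paths
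\[
x_1\cdots x_k\,z_1\cdots z_k\qquad\text{and}\qquad x_1\cdots x_k\,y_1\cdots y_k\,z_1\cdots z_k
\]
show that the other $3k+1$ elements form a $(Y,\emptyset)$-switch. Hence $Y\sim\emptyset$ for $\Omega(n^{2k})$ sets $Y$ disjoint from $X$. For these, $X\sim Y$ by (S1), and (S2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorb}]
We use the random selection of \cite{RRS1,CHWWY}. By Proposition~\ref{switch} there is a constant $m_0$ such that each set $X$ of $k$ vertices and $k$ colors of $C_0$ is absorbed, without a change of ends, by $\Omega(n^m)$ families with $m$ elements, for some $m\le m_0$. For each $m\le m_0$, select each of the $O(n^m)$ families with $m$ elements independently with probability $\varepsilon n^{1-m}$.

By the inequalities of Chernoff and Markov, with positive probability we select $O(\varepsilon n)$ families, $O(\varepsilon^2n)$ pairs of them intersect, and every $X$ is absorbed by $\Omega(\varepsilon n)$ of them. The implied constants do not depend on $\varepsilon$. Take $\varepsilon$ small and discard the intersecting families. Every $X$ keeps at least $\kappa n$ absorbing families, for some constant $\kappa>0$. Since $\varepsilon$ is small, Lemma~\ref{connect} joins all remaining paths greedily into one path $P$ with at most $\mu n$ vertices. A set as in the lemma splits into at most $\kappa n$ sets $X$, and we absorb these into different families.
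\end{proof}

\section{Transversal Path Cover}
We pass from fractional matchings to almost perfect ones, a standard approach (see \cite{AFHRRS}). Small pair weights are obtained by the known device of averaging several sparse fractional matchings.

\begin{proof}[Proof of Lemma~\ref{cover}]
Put $n'=|V'|$ and fix $L\in\mathbb N$. A \emph{block} is the union of $k$ disjoint $L$-subsets of $V'$ and a set of $kL$ colors of $C'$, such that any $k$-set with one vertex from each subset is a good edge in all these colors. A block contains a path with good ends that uses all its elements except $k-1$ colors.

We claim that if $O(n)$ pairs of elements are forbidden, then the blocks containing no forbidden pair have a fractional matching of size $(1-o(1))n'/(kL)$. By duality, consider $g:V'\cup C'\to[0,1]$ giving weight at least $1$ to each such block. Fix $\eta>0$ with $1/\eta\in\mathbb N$. Round $g$ up to multiples of $\eta$. Then, in each of $A\cap V'$, $B\cap V'$ and $C'$, raise to $1$ every value taken fewer than $\eta^2n$ times. This adds at most $5\eta n$ to the total weight. The minima $\alpha,\beta,\gamma$ of $g$ on these three sets are now each attained $\Omega(n)$ times. By symmetry assume $\beta\le\alpha$, and let $\bar g$ be the mean of $g$ on $V'$.

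We find $\Omega(n^{k+1})$ central colored edges $(c,e)$ in $V'\cup C'$ with $g(c)=\gamma$ and $\sum_{v\in e}g(v)\le k\bar g$. If $r^-\ge1$, then $j=r^-+1$ is less than $k/2$, and it is a full type by (P1). Take the edges of type $j$ whose vertices have minimum weight in their parts. Their weight is $k\beta+j(\alpha-\beta)\le k\bar g$, because $|A\cap V'|\ge jn'/k$.

If $r^-=-1$, take any color of weight $\gamma$ and any $k-1$ vertices of $B\cap V'$ of weight $\beta$. They have at least $0.4n'$ neighbors in $V'$ in this color. By Markov's inequality, at most $n'/k\le n'/3$ vertices satisfy $g(v)-\beta>k(\bar g-\beta)$. Every other neighbor gives an edge of weight at most $k\bar g$. This edge has type $0$ or $1$, so it is central.

Almost all of the edges found are good. List their vertices in some order, and keep a positive proportion on which each coordinate has constant weight. Proposition~\ref{super} gives $\Omega(n^{2kL})$ blocks of weight at most $kL(\bar g+\gamma)$, and one of them has no forbidden pair. Thus $\bar g+\gamma\ge1/(kL)$, and the original total weight was at least $n'/(kL)-5\eta n$. As $\eta$ is arbitrary, the claim follows.

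An optimal fractional matching can be chosen with at most $2n$ blocks in its support, and these contain $O(n)$ pairs. So for any fixed $m$ we can apply the claim $m$ times, each time forbidding the pairs in earlier supports. In the average of the $m$ fractional matchings, every pair has weight at most $1/m$. As $m$ is arbitrary, Proposition~\ref{kahn} gives disjoint blocks covering all but $o(n)$ elements. Letting $L\to\infty$ slowly proves the lemma.
\end{proof}

\section{The Extremal Case}\label{sec:ext}
In this section we prove Lemma~\ref{extremal}. In case (E1), put $C_1=[n]$ and ignore all references to $C_2$. We sometimes move $o(n)$ vertices between $A$ and $B$. This does not change which types are full or missing. All other notions refer to the current bisection.

\subsection{Completing a partial embedding}
A set consisting of a color $c\in C_i$ and a $k$-set $e\subseteq V$ is \emph{faulty} if $e\notin H_c$ has a type full for $C_i$, or $e\in H_c$ has a type missing for $C_i$. There are at most $\varepsilon n^{k+1}$ faulty sets, where $0<\varepsilon=o(1)$. A set of $j\in[k]$ elements is \emph{heavy} if it lies in more than $\sqrt\varepsilon\,n^{k+1-j}$ faulty sets. There are $O(\sqrt\varepsilon\,n^j)$ heavy $j$-sets. A set or tuple is \emph{typical} if it has no heavy subset and no color outside $C_1\cup C_2$. Almost all vertices, colors and $(k-1)$-sets of vertices are typical.

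A \emph{word} is a cyclic sequence $s\in\{0,1\}^{\Z_n}$, and $|s|$ is its number of ones. A \emph{window} is a set of $k$ consecutive positions, and its \emph{type} is the number of ones in it. A \emph{partial embedding} of $s$ is a family of paths with typical ends, placed on intervals of $\Z_n$, such that their patterns agree with $s$ and any two intervals are separated by at least $k$ positions. A window is \emph{free} if it is not contained in one of the intervals.

\begin{lemma}\label{complete}
Suppose that $|s|=|A|$, and that a partial embedding of $s$ has $o(n)$ elements, including all atypical ones. Suppose also that there is a bijection from the free windows to the unused colors such that each window sent into $C_i$ has a type full for $C_i$. Then there is a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
Call the empty positions and the free windows \emph{slots}. The word and the given bijection assign each slot to one of the classes $A,B,C_1,C_2$. For each class, take a uniformly random bijection from its slots to its $\Omega(n)$ unused elements. A bad event prescribes the $j$ slots of a free window, namely its color and its empty positions, so that it becomes a faulty set. Such an event has probability $O(n^{-j})$.

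The vertices already in a free window form a possibly empty subset of a typical end. So the bad events of one window have total probability $O(\sqrt\varepsilon)$, and so do those involving one slot. Now fix an unused element, which is typical. The bad events involving it have total probability $O(\sqrt\varepsilon/n)$ in each entirely empty window, and $O(1/n)$ in each of the $o(n)$ other free windows. The sum is $o(1)$. By Proposition~\ref{lll} we can avoid all bad events, and then each window is an edge in its color.
\end{proof}

Let $t\in[k-1]$ be full for $C_1$. The bisection is \emph{$t$-valid} if every vertex lies in $\Omega(n^k)$ colored edges of type $t$ with color in $C_1$. We can always make it so. Indeed, only $o(n)$ vertices $v\in A$ have $\rho^v_{C_1}(t-1)<1/3$, and only $o(n)$ vertices $v\in B$ have $\rho^v_{C_1}(t)<1/3$. By Fact~\ref{adj} it suffices to move these to the other side.

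If the bisection is $t$-valid and only $o(n)$ elements have been used, we can make the following insertions. Each gives a path with typical ends whose other elements are typical and unused.
\begin{itemize}
\item[(I1)] If all windows through a position have type $t$, then any unused vertex $v$ of the appropriate part can be put there, as the middle of a path $\bx v\bx'$ with $2k-1$ vertices and colors in $C_1$.
\item[(I2)] If $\rho_c(j)\ge1/3$, then an edge of color $c$ can be put on any window of type $j$.
\end{itemize}
For (I1), apply Proposition~\ref{super} to the $\Omega(n^k)$ pairs $(\bx,c)$ such that $\bx$ has the required pattern, $\bx$ and $c\in C_1$ are typical and unused, and $\bx+v\in H_c$. For (I2), note that almost all $k$-sets are unused and have only typical faces.

\subsection{Moves and bridges}
Regard a word as an $n$-periodic sequence indexed by $\Z$. Its \emph{state} at time $p$ is
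\[
N_p=\{j\bmod k:\ p-k<j\le p,\ s_j=1\}\subseteq\Z_k .
\]
The window ending at $p$ has type $|N_p|$. If $s_p=s_{p-k}$, then $N_p=N_{p-1}$. Otherwise the residue of $p$ is added or removed. Conversely, any sequence $N_0,\dots,N_n$ that evolves in this way and satisfies $N_n=N_0+n$ defines a word, and
\begin{equation}\label{count}
k|s|=\sum_{p=1}^n|N_p|.
\end{equation}
Here and below, $N+n$ denotes a translate of the state $N$ in $\Z_k$.

A \emph{move} of \emph{span} $d\in[k]$ consists of two successive changes, at times $p$ and $p+d$. There are four sorts:
\begin{center}
\begin{tabular}{ll}
\emph{ascent}: add, then add; & \emph{descent}: remove, then remove;\\
\emph{up-jump}: add, then remove; & \emph{down-jump}: remove, then add.
\end{tabular}
\end{center}
Ascents and descents are called \emph{bridges}. They have span less than $k$, and reversing the word interchanges them. A move of span $1$ is \emph{simple}, and a simple jump is a \emph{swap}. The \emph{level} of a jump is the size of the state before it. The windows ending at $p,\dots,p+d-1$ are \emph{irregular}, and their common type is the \emph{type} of the move.

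A move is specified by the preceding state, $p\bmod k$ and $d$. We always keep moves at least $10k$ apart, so these data determine the letters on $[p-3k,p+3k]$. A \emph{realization} of the move is a path with typical ends that follows these letters on a subinterval containing all irregular windows. A move is \emph{abundant} if every bounded set of elements is avoided by some realization with typical colors.

\begin{fact}\label{swaps}
Let $j\in[k-1]$. Any state of size $j$ can be turned into any other by $O(1)$ down-swaps, and into itself by exactly $k$ down-swaps. The same holds for up-swaps.
\end{fact}

\begin{proof}
View a state as a set of tokens on $\Z_k$. A down-swap advances a token by one step to an empty place. After one such step, let the other tokens, in order going backwards, each advance to the original place of the token in front. Finally let the first token do the same. This restores the state in $k$ steps in total. In particular, each down-swap can be undone by down-swaps, and adjacent transpositions generate all permutations. Up-swaps are symmetric.
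\end{proof}

The exceptional set in the next lemma has size $o(n^k)$, although there are $\Theta(n^{k+1})$ colored edges. This is what allows us to exploit a single extra neighbor of each $(k-1)$-set.

\begin{lemma}\label{clone}
All but $o(n^k)$ of the colored edges with a typical color in $C_1$ can be declared sturdy so that the following holds. Let $v_1\cdots v_k$ be any ordering of a sturdy edge with a typical face, and let $i$ be the least index such that the face omitting $v_i$ is typical. Then the edge extends to a path $v_1\cdots v_kv_1'\cdots v_{i-1}'$ whose last end is typical, where $v_j'$ lies in the same part as $v_j$. The new colors are typical and lie in $C_1$, and the new elements can be chosen outside any bounded set.
\end{lemma}

\begin{proof}
Choose $\omega\to\infty$ so slowly that there are $o(n^{k-1}/\omega)$ atypical $(k-1)$-sets. Consider the tuples $(c,v_1,\dots,v_k)$ that list a colored edge with a typical color in $C_1$. The \emph{kind} of such a tuple records its pattern and the set of indices $j$ for which the face omitting $v_j$ is typical. Call a set of tuples \emph{closed} if the following holds for each member and each $j$ for which its face omitting $v_j$ is atypical: more than $\omega n$ members of the same kind agree with it in all $v_l$ with $l\ne j$.

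A union of closed sets is closed. So there is a largest closed set, and it is invariant under permuting the vertex coordinates. Its members define the sturdy edges. We can reach a closed set by repeatedly deleting a class of at most $\omega n$ tuples that violates the condition. Each choice of a kind, an index and an ordered atypical face causes at most one deletion. Hence only $o(n^k)$ tuples are deleted.

A bounded set of elements excludes only $O(n)$ choices of a new vertex and a new color. We can therefore replace $v_1,\dots,v_{i-1}$ in turn by new vertices, each time with a new color, staying in the closed set and keeping the kind. The successive edges form the required path. Its last end is the face of the last edge omitting $v_i$, which is typical because the kind is unchanged.
\end{proof}

\begin{lemma}[\textbf{Bridge Lemma}]\label{bridge}
Let $r\in[k-1]$ be missing for $C_1$. Any two simple bridges of type $r$ have disjoint realizations with typical colors in $C_1$. Moreover, one of the following holds.
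\begin{itemize}
\item[(B1)] The same is true for any two bridges of type $r$.
\item[(B2)] For some $j\in\{r-1,r+1\}\cap[k-1]$, all swaps of level $j$ and type $r$ are abundant.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{base} $(T,a,b,c,c')$ consists of a $(k-2)$-set $T$ of type $r-1$, vertices $a\in A\setminus T$ and $b\in B\setminus T$, and distinct typical colors $c,c'\in C_1$. There are $\Theta(n^{k+2})$ bases. For almost all of them, $T+a$ and $T+b$ are typical and $T+a+b\notin H_c\cup H_{c'}$. We discard the others. The neighbors of $T+a$ in $H_c$ and those of $T+b$ in $H_{c'}$ now lie in a set of $n-k$ vertices. By \eqref{deg}, at least two vertices $x$ satisfy
\[
T+a+x\in H_c\qquad\text{and}\qquad T+b+x\in H_{c'}.
\]
Fix two of them, and call them the \emph{apexes} of the base. A colored edge arises in this way from $O(n^2)$ bases. So after discarding $o(n^{k+2})$ more bases, all these edges are sturdy.

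One of the two edges through an apex has type $r$. Call the apex \emph{flexible} if no face of this edge that omits a vertex of $T$ is typical.

Consider a descent of type $r$ at times $p$ and $p+d$, so that $s_{p-k}=s_{p+d-k}=1$ and $s_p=s_{p+d}=0$. We show that a base with an apex $x$ gives a realization if $d=1$ or $x$ is flexible. Reversing the word and interchanging $A$ and $B$ preserves descents and their spans, so we may assume $x\in A$. Put $a$ at $p-k$, $x$ at $p+d-k$ and $b$ at $p$. Fill the remaining positions between $a$ and $b$ with $T$, following the word. This is a path with two sturdy edges.

Since $T+a$ is typical, Lemma~\ref{clone} extends this path to the left, with a $k$-periodic pattern, to a typical end. In the edge $T+b+x$, the vertex $x$ has index $d$, and it is the first vertex whose omission leaves a typical face. So Lemma~\ref{clone} adds exactly $d-1$ vertices on the right. The resulting path follows the word and covers all irregular windows, as required. Ascents are realized by reversal.

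If two bases are chosen independently at random, then with probability $1-o(1)$ each avoids the other and its two apexes. Fix such a pair and choose distinct apexes for them. The extensions can avoid any bounded set, so we obtain disjoint realizations. This proves the first assertion. It also proves (B1) if almost all bases have two flexible apexes.

Otherwise a positive proportion of the bases have an apex $x$ that is not flexible. By symmetry we may assume that $x\in A$ for all of these. Thus $(T\setminus\{y\})+b+x$ is typical for some $y\in T$, and we may assume that $y$ always lies in the same part. In particular $x$ is typical. A typical vertex lies in $o(n^k)$ faulty sets, so it is an apex of only $o(n^{k+2})$ bases. Hence we can choose the base and $x$ outside any bounded set.

If $y\in A$, then $r\ge2$. The irregular window of an up-swap of level $r-1$ begins and ends with $1$. It is realized by the edge $T+b+x$, with $x$ first and $y$ last.

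If $y\in B$, then $r\le k-2$. The irregular window of a down-swap of level $r+1$ begins and ends with $0$, and is preceded by $1$. Put $T+b+x$ on this window, with $y$ first and $b$ last, and put $a$ before it. The right end is typical, and Lemma~\ref{clone} extends the path to a typical left end. In both cases (B2) holds.
\end{proof}

\subsection{Proof of Lemma~\ref{extremal} in case (E2)}
Make the bisection $1$-valid. Partition $[n]$ into $\hat C_1$ and $\hat C_2$ as follows. The typical colors of $C_i$ go to $\hat C_i$. Each atypical color $c$ goes to a set $\hat C_i$ with $\rho_c(i)\ge1/3$, which exists by Fact~\ref{adj}. Put $m=|\hat C_1|$. Both $m$ and $n-m$ are $\Omega(n)$.

We build a word with $|A|$ ones and with $m$ or $m-1$ windows of odd type. Begin with a segment of length $o(n)$ that contains:
\begin{itemize}
\item $k$-periodic stretches of types $1$ and $2$, long enough to insert all atypical elements $10k$ positions apart;
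\item a simple ascent of type $2$, padded periodically by $10k$ positions on each side;
\item $\lfloor\sqrt n\rfloor$ copies of each of the strings $0^k\,110\,0^k$ and $0^k\,101\,0^k$.
\end{itemize}
Fill the rest with four $k$-periodic stretches of types $0,1,k-1,k$. For each parity, one of these types lies below $k/2$ and one lies above. We can therefore choose the lengths so that the word has $m+O(1)$ odd windows and $|A|+O(1)$ ones. Change $O(1)$ letters in these four stretches to get exactly $|A|$ ones. Replacing one of the two strings above by the other preserves $|s|$ and changes the number of odd windows by $2$. So we can make this number $m$ or $m-1$.

If it is $m-1$, realize the ascent by the Bridge Lemma. This uses a color of $\hat C_1$ on exactly one even window. In either case, insert the unused atypical vertices by (I1), and put each atypical color of $\hat C_i$ on a window of type $i$ by (I2). There are now as many free odd windows as unused colors of $C_1$. Hence there are as many free even windows as unused colors of $C_2$, and Lemma~\ref{complete} applies. \qed

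\subsection{Proof of Lemma~\ref{extremal} in case (E1)}
Let $t\in[k-1]$ be a full type, to be specified later, and let the bisection be $t$-valid. Call a color $c$ \emph{skew} if $\rho_c(t)<1/2$. A skew color is atypical, and $\rho_c(t\pm1)\ge1/3$ by Fact~\ref{adj}. So by (I2) it realizes any simple move of type $t\pm1$, avoiding any $o(n)$ vertices. If the number of skew colors is odd, fix one of them and call it $c^*$.

\begin{lemma}\label{finish}
Let $s$ be a word with $|s|=|A|$ and with $\Omega(n)$ consecutive windows of type $t$. Suppose that $s$ has a partial embedding of bounded size in which all free windows have full type, and which uses $c^*$ (if it exists) and no other skew color. Then there is a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
We work in a stretch of $\Omega(n)$ empty positions whose windows have type $t$. Pair up the unused skew colors. For each pair, insert a down-swap and, $10k$ positions later, the up-swap that undoes it. Realize the two swaps with the two colors. By \eqref{count}, $|s|$ is unchanged. Insert the remaining atypical elements by (I1) and (I2), and apply Lemma~\ref{complete}.
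\end{proof}

A \emph{dip} at a state $M$ of size $t$ is a nonempty sequence of $O(1)$ abundant moves of type $t-1$ that leads from $M$ to $M$, such that the sizes of the states between moves are full types. Inserting a dip lowers $|s|$, by \eqref{count}.

\begin{lemma}\label{excess}
Suppose that $t\in[k-2]$, $t\le k/2<t+2$, type $t+1$ is missing, and the bisection is $t$-valid. Put $\Delta=k|A|-tn$. There is a transversal Hamilton cycle in each of the following cases:
\begin{itemize}
\item[(a)] $\Delta\to\infty$;
\item[(b)] $t=k/2$, $\Delta=O(1)$, and there is a dip at every state of size $t$ that contains two consecutive residues.
\end{itemize}
\end{lemma}

\begin{proof}
We first find $M\subseteq\Z_k\setminus\{0,1\}$ with $|M|=t$ and $M+n\subseteq N:=M\cup\{0,1\}$. The orbits of $j\mapsto j+n$ on $\Z_k$ have a common size $q$. Let $Q$ be the union of the orbits of $0$ and $1$. Put into $M$ as many of the other orbits as possible without exceeding size $t$. The shortfall is at most $|Q|-2$. If all the other orbits were taken, this holds because $t\le k-2$. If not, then $0$ and $1$ lie in different orbits, and the shortfall is at most $q-1\le2q-2$. Now add residues $j\in Q\setminus(M\cup\{0,1\})$ with $j+n\in M\cup\{0,1\}$, one at a time, until $|M|=t$.

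Start in state $M$ and make a simple ascent to $N$. We apply the Bridge Lemma with $r=t+1$, and describe two ways of continuing to $M+n$ whose values of $|s|$ differ by one.

Under (B1), descend from $N$ to $M+n$. If this can be done at times $p<p'$, it can also be done at times $p'<p+k$, and the second choice raises $|s|$ by one.

Under (B2) with $j=t$, make a simple descent to $M$, and pass to $M+n$ by abundant swaps, using Fact~\ref{swaps}. Under (B2) with $j=t+2$, pass from $N$ to $N+n$ by abundant swaps, and then make a simple descent to $M+n$. In both cases, leave room for an optional loop of $k$ swaps at level $j$. This loop changes $|s|$ by one.

These moves can be scheduled within a time interval whose length depends only on $k$. Then $|s|=tn/k+O(1)$, so in case (a) both choices have $|s|\le|A|$. In case (b), $M$ contains two consecutive residues, since it consists of $k/2$ of the residues $2,\dots,k-1$. We then obtain $|s|\le|A|$ by inserting a large constant number of dips before the ascent.

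Take the choice with $|s|\equiv|A|\pmod2$. Delaying the descent and all later moves by $k$ raises $|s|$ by two. So a total delay of $\Delta/2+O(1)\le 3n/4+o(n)$ gives $|s|=|A|$, and it leaves $\Omega(n)$ consecutive windows of type $t$. Realize the two bridges disjointly, and then the abundant moves. If $c^*$ exists, realize the ascent with $c^*$ instead. Types $t$ and $t+2$ are full, so Lemma~\ref{finish} applies.
\end{proof}

We now go through the possibilities in (E1). Suppose that a type $r$ with $|r-k/2|<1$ is missing. By symmetry we may assume $r\ge k/2$, and then Lemma~\ref{excess}(a) applies with $t=r-1$.

We may therefore assume that $k=2h$ with $h\ge2$, and by symmetry that $h+1$ is missing. Put $t=h$ and make the bisection $h$-valid. Now $\Delta=h(|A|-|B|)$. Call $x\in B$ \emph{movable} if it lies in $\Omega(n^k)$ colored edges of type $h-1$. Moving $o(n)$ movable vertices to $A$ keeps the bisection $h$-valid. If $h-1$ is not missing, then there are $\Omega(n)$ movable vertices, so we can arrange that $\Delta\to\infty$ and apply Lemma~\ref{excess}(a).

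Hence both $h-1$ and $h+1$ are missing. By symmetry and Lemma~\ref{excess}(a), we may assume that
\[
D=|B|-|A|
\]
is a nonnegative constant. In the rest of the proof, $S$ denotes a $(k-1)$-set of type $h-1$.

\begin{claim}\label{movable}
Let $q\ge1$ be a constant. Suppose that, for a positive proportion of the pairs $(S,c)$, the set $S$ has at least $q$ neighbors in $B$ in $H_c$. Then there are $q$ movable vertices.
\end{claim}

\begin{proof}
Suppose not. Then all but $q-1$ vertices of $B$ lie in $o(n^k)$ colored edges of type $h-1$. For each of the pairs $(S,c)$, choose a neighbor $x\in B$ other than these $q-1$ vertices. We get $\Omega(n^k)$ colored edges $(c,S+x)$, and each element lies in $o(n^k)$ of them. Almost all are sturdy and have $S$ typical. A positive proportion fall under the same one of the following cases, and any bounded set is avoided by one of these edges.

If $S$ is the only typical face, put $x$ last. Lemma~\ref{clone} then adds $k-1$ vertices. This shows that all down-jumps of level $h$ and span $k$ are abundant, and one such jump is a dip.

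If the face omitting some $y\in S\cap B$ is typical, put $y$ first and $x$ last. This shows that all down-swaps of level $h$ are abundant, and Fact~\ref{swaps} gives a dip.

If the face omitting some $y\in S\cap A$ is typical, again put $y$ first and $x$ last. This shows that all simple bridges of type $h-1$ are abundant. Type $h-2$ is full, so removing two consecutive residues and later restoring them is a dip.

In each case Lemma~\ref{excess}(b) gives a transversal Hamilton cycle, a contradiction.
\end{proof}

Each $S$ has at most $|A|-h+1=(n-k+2-D)/2$ neighbors in $A$. By \eqref{deg}, it has at least $\lceil D/2\rceil$ neighbors in $B$ in each color. Using Claim~\ref{movable}, move $\lfloor D/2\rfloor$ vertices to $A$. Thus we may assume that $D\in\{0,1\}$. The claim also applies to the new bisection.

\begin{claim}\label{jump}
If there is a movable vertex $x$, then each down-jump of level $h$ and span less than $k$ has a realization with typical colors.
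\end{claim}

\begin{proof}
Put $w=w_{[n]}$. For $T\in A^{h-1}\times B^{h-1}$, let $\alpha(T)=\E_{a\in A}w(T,a,x)$ and $\beta(T)=\E_{b\in B}w(T,b,x)$. By \eqref{deg}, $\alpha+\beta\ge1-o(1)$ for almost all $T$. We have $\E\alpha=\Omega(1)$ by validity, and $\E\beta=\Omega(1)$ because $x$ is movable.

Suppose that $\E[\alpha\beta]=o(1)$. Then $(\alpha,\beta)$ is almost always within $o(1)$ of $(1,0)$ or $(0,1)$. Hence, for almost all $T,a,b$,
\[
\alpha(T)=w(T,a,x)+o(1)=1-w(T,b,x)+o(1).
\]
Since $w$ is symmetric, resampling one entry of $T$ within its part almost always changes $\alpha(T)$ by $o(1)$. Resampling all entries in turn shows that the same alternative holds for almost all $T$. This contradicts the bounds on $\E\alpha$ and $\E\beta$.

So there are $\Omega(n^{k+2})$ tuples $(T,a,b,c,c')$ with $T+a+x\in H_c$ and $T+b+x\in H_{c'}$, in which $T+a$, $T+b$, $c$ and $c'$ are typical. Apply Proposition~\ref{super}, taking two vertices for each entry of $T$ and $k$ colors for each of $c,c'$. For a down-jump at times $p$ and $p+d$, put $x$ at $p$, $b$ at $p+d-k$ and $a$ at $p+d$. Each of the other $k-2$ residues occurs twice in $[p-k+1,p+k-1]$. Fill its two positions with the two vertices of one entry of $T$, following the word. This is a realization.
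\end{proof}

\textbf{The case $D=1$.} By Claim~\ref{movable} there is a movable vertex. Since $n$ is odd, the map $j\mapsto j+n$ has an odd number of orbits on $\Z_k$, so $h$ is not a multiple of their size. Let $M$ have size $h$ and consist of some whole orbits and a nonempty proper arc of another orbit. Then $|M\setminus(M+n)|=1$, so one down-jump, of some span $d\in[k-1]$, leads from $M$ to $M+n$. For the resulting word, \eqref{count} gives $d=h(n-2|s|)$. This is an odd multiple of $h$. Hence $d=h$ and $|s|=(n-1)/2=|A|$. If $c^*$ does not exist, we apply Claim~\ref{jump} and Lemma~\ref{finish}.

If $c^*$ exists, we split the jump, which takes a token from $p$ to $p+h$. If $p+1\notin M$, move from $p$ to $p+1$, and later from $p+1$ to $p+h$. If $p+1\in M$, make these two moves in the opposite order. This does not change $|s|$. Realize the jump of span $h-1$ by Claim~\ref{jump} and the swap with $c^*$, and apply Lemma~\ref{finish}.

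\textbf{The case $D=0$.} Now $n$ is even, and we take $s=0101\cdots01$. All its windows have type $h$. If $c^*$ does not exist, Lemma~\ref{finish} applies to the empty embedding.

Suppose that $c^*$ exists. Each $S$ has at most $|B|-h=(n-k)/2$ neighbors in $B$, so it has a neighbor $y(S)\in A$ in $H_{c^*}$. Suppose first that $S+y(S)\in H_c$ for a positive proportion of the pairs $(S,c)$. Then one of these $\Omega(n^k)$ colored edges is sturdy and has $S$ typical. Order it alternately, extend it in both directions by Lemma~\ref{clone}, and change its color to $c^*$. Now Lemma~\ref{finish} applies.

Otherwise, for almost all $(S,c)$, the set $S$ has at most $|A|-h=(n-k)/2$ neighbors in $A$ in $H_c$, and so has a neighbor in $B$. By Claim~\ref{movable} there is a movable vertex. Insert into $s$ a down-swap, realized by Claim~\ref{jump}, and the up-swap that undoes it, realized with $c^*$. Lemma~\ref{finish} completes the proof. \qed

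\section{Concluding Remarks}
The conjecture in \cite{CHWWY} is stated for all $n\ge k+1$. We have proved it only for large $n$, and the argument as written gives no explicit value of $n_0$. The remaining cases contain the Katona--Kierstead conjecture for small $n$.

The proof of Lemma~\ref{clone} uses nothing about typical faces except that almost all faces are typical. It may therefore be useful for other exact problems, such as the codegree threshold for transversal Hamilton $\ell$-cycles when $k-\ell$ divides $k$.

\appendix
\section{The postponed proofs}
We prove Lemma~\ref{connect}. The cascades of \cite{RRS1,CHWWY} need a surplus in the degrees. Instead, we show by induction on the uniformity that every obstacle to connectivity comes from a missing type. Note that a statement proved for all sequences holds uniformly over any family of instances that satisfy its hypotheses uniformly: apply it to a worst instance for each $n$.

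\subsection{Labelings of kernels}
A \emph{kernel} of order $m\ge1$ is a symmetric function $w:V^m\to[0,1]$ such that $\E_z w(\bx,z)\ge1/2-o(1)$ for almost all $\bx\in V^{m-1}$. Missing and full types are defined as before, and again the types next to a missing type are full. Two bisections are \emph{equivalent} if they differ in $o(n)$ vertices, up to the order of the parts.

\begin{claim}\label{unique}
Any two bisections for which a kernel has a missing type are equivalent.
\end{claim}

\begin{proof}
Otherwise all four intersections of their parts have size $\Omega(n)$. Then a positive proportion of all tuples have a missing type for the first bisection and a full type for the second, which is impossible.
\end{proof}

A \emph{labeling} of $w$ consists of functions $\phi_1,\dots,\phi_m:V^m\to\{0,1\}$ such that $\phi_i$ does not depend on the $i$th coordinate, and the sum of $w$ over the points where the $\phi_i$ are not all equal is $o(n^m)$. A bisection \emph{describes} the labeling if each $\phi_i$ agrees almost everywhere with a function of the pattern. In that case $\phi_i$ labels the edges in direction $i$ of the cube $\{0,1\}^m$. The labeling is \emph{trivial} if all edges of the cube have the same label.

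If two edges at a vertex of the cube have different labels, then the type of that vertex is missing. This has two consequences for a labeling described by a bisection.
\begin{itemize}
\item[(L1)] Let $J\subseteq[m-1]$ be an interval of at least two types, none of them missing. Then all edges that meet a vertex with type in $J$ have the same label, because these vertices induce a connected subgraph. In particular, for $m\ge3$ a nontrivial labeling forces a missing type in $[m-1]$.
\item[(L2)] If $m\ge2$ and the labeling is nontrivial, then $w(u,\cdot)$ has a missing type for almost all $u$. This is clear if a type in $[m-1]$ is missing. Otherwise $m=2$. The label changes at least twice around the square, so types $0$ and $2$ are both missing, and the conclusion again follows.
\end{itemize}

\begin{lemma}\label{label}
Every labeling of a kernel of order $m\ge2$ is described by a bisection.
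\end{lemma}

\begin{proof}
Let $m=2$, and write $\phi_2(x,y)=f(x)$ and $\phi_1(x,y)=g(y)$. If one of $f,g$ takes a value $\Omega(n)$ times, then the other takes it at least $n/2-o(n)$ times. So either both are almost everywhere constant, or both take each value $n/2+o(n)$ times. In the second case, $w(x,y)$ is almost everywhere within $o(1)$ of the indicator of $f(x)=g(y)$. Symmetry gives $f(x)+g(y)\equiv f(y)+g(x)\pmod2$ for almost all $x,y$. Hence $g=f$ or $g=1-f$ almost everywhere, and the level sets of $f$ form the required bisection.

Let $m\ge3$. For each $p\in[m]$ and almost all $v$, fixing the $p$th coordinate to be $v$ turns the functions $\phi_i$, $i\ne p$, into a labeling of the kernel $w(v,\cdot)$. By induction it is described by a bisection $\Pi_{v,p}$. Call $(v,p)$ \emph{active} if this labeling is nontrivial. A trivial labeling is described by every bisection.

Suppose that there are $\Omega(n)$ active pairs. By (L2), for almost all choices of active $(u,p)$ and $(v,q)$, the function $w(u,v,\cdot)$ is a kernel of order $m-2$ with a missing type for each of $\Pi_{u,p}$ and $\Pi_{v,q}$. By Claim~\ref{unique} these bisections are equivalent. Fixing a suitable $(u,p)$, we get one bisection $\Pi$ that describes the restricted labelings for almost all $(v,q)$. If there are only $o(n)$ active pairs, any bisection $\Pi$ does so.

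Given distinct $i,j\in[m]$, choose $p\notin\{i,j\}$. Conditioning on the $p$th coordinate shows that resampling the $j$th coordinate within its part of $\Pi$ changes $\phi_i$ with probability $o(1)$. Resampling all coordinates in turn, we see that $\Pi$ describes the labeling.
\end{proof}

From now on $C_0$ is a pool and $w=w_{C_0}$. We view each $\phi_i$ as a function of $k-1$ vertices.

\begin{claim}\label{const}
In every labeling of $w$, the functions $\phi_i$ take one common value on almost all central $(k-1)$-tuples.
\end{claim}

\begin{proof}
By Lemma~\ref{label}, some bisection describes the labeling, and we may assume that the labeling is nontrivial. By (L1), this bisection has a missing type in $[k-1]$. By (P1) and Claim~\ref{unique}, it is equivalent to the bisection of the pool. Apply (L1) with $J=(r^-,r^+)\cap[k-1]$. Each cube edge that corresponds to central $(k-1)$-tuples meets a vertex with type in $J$.
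\end{proof}

\subsection{Proof of Lemma~\ref{connect}}
For $\bx,\by\in V^{k-1}$ and $\ell\ge0$, let $\pi_\ell(\bx,\by)$ be the average, over $z_1,\dots,z_\ell\in V$, of the product of $w$ over all runs of $k$ consecutive terms of $\bx z_1\cdots z_\ell\by$. Let $\chi$ be the indicator of the central $(k-1)$-tuples. Declare a central tuple $\bx$ \emph{good} if
\[
\E_{\bz}[\pi_0(\bx,\bz)\chi(\bz)]\ge2^{-k}\qquad\text{and}\qquad\E_{\bz}[\pi_0(\bz,\bx)\chi(\bz)]\ge2^{-k}.
\]
Without the factor $\chi$, both averages are at least $2^{1-k}-o(1)$ whenever $\bx$ has distinct entries. A sequence leading from a central tuple to a noncentral one passes through a $k$-tuple of missing type. Hence almost all central tuples are good.

It suffices to find, for good $\bx,\by$ and each $i_0\in\Z_k$, some $\ell=O(1)$ with $\ell\equiv i_0$ and $\pi_\ell(\bx,\by)=\Omega(1)$. Indeed, $|C_0|=\Omega(n)$, and only a proportion $O(1/n)$ of all choices of inner vertices and colors repeat an element. If this fails, then along a subsequence there are good $\bx,\by$ and a residue $i_0$ such that
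\begin{equation}\label{fail}
\pi_\ell(\bx,\by)=o(1)\qquad\text{for every fixed }\ell\equiv i_0\pmod k.
\end{equation}
Put $f_\ell=\pi_\ell(\bx,\cdot)$, so that
\begin{equation}\label{rec}
f_{\ell+1}(z_2,\dots,z_k)=\E_{z_1}\big[f_\ell(z_1,\dots,z_{k-1})\,w(z_1,\dots,z_k)\big].
\end{equation}
For $i\in\Z_k$ and $m\in\mathbb N$, let $U_i^m$ be the set of $\bz\in V^{k-1}$ with $f_\ell(\bz)\ge1/m$ for some $\ell\le m$, $\ell\equiv i$. These sets increase with $m$. Pass to a diagonal subsequence along which all their densities converge, and let $\sigma_i$ be the supremum of these limits over $m$. Choose $\omega\to\infty$ so slowly that $U_i:=U_i^\omega$ has density $\sigma_i+o(1)$ for each $i$.

We claim that the tuples with $(z_1,\dots,z_{k-1})\in U_i$ and $(z_2,\dots,z_k)\notin U_{i+1}$ have total $w$-weight $o(n^k)$. Suppose that the weight is at least $2\eta n^k$ for a constant $\eta>0$. For a large fixed $m$, it is still at least $\eta n^k$ when $U_i$ is replaced by $U_i^m$. By \eqref{rec},
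\[
\sum_{\ell\le m,\ \ell\equiv i}\E_{\bz}\big[f_{\ell+1}(\bz)\,\mathbf 1(\bz\notin U_{i+1})\big]\ge\eta/m.
\]
But each term is at most $1/\omega$, a contradiction.

Let $\phi_i(z_1,\dots,z_k)$ be the indicator of $(z_{i+1},\dots,z_{i+k-1})\in U_i$, with indices modulo $k$. By the claim and the symmetry of $w$, we have $\phi_1\le\dots\le\phi_k\le\phi_1$ outside a set of weight $o(n^k)$. So the $\phi_i$ form a labeling. Since $\bx$ is good, $U_0$ contains a positive proportion of the central tuples. By Claim~\ref{const}, every $U_i$ contains almost all of them.

Put $i=i_0+1$, and fix $m$ so that $U_i^m$ misses at most $2^{-k-1}n^{k-1}$ central tuples. Since $\by$ is good,
\[
\sum_{\ell\le m,\ \ell\equiv i}\pi_{\ell+k-1}(\bx,\by)=\sum_{\ell\le m,\ \ell\equiv i}\E_{\bz}\big[f_\ell(\bz)\,\pi_0(\bz,\by)\big]\ge\frac{2^{-k-1}}m.
\]
This contradicts \eqref{fail}. \qed

\end{document}
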